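# A short proof of the characterisation of correspondence crossed-product functors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss, Echterhoff and Willett proved that six conditions on an exotic crossed-product functor are equivalent. They include functoriality for correspondences, functoriality for completely positive maps, and preservation of corners. We give a short, self-contained proof of the full theorem. It rests on one matrix algebra and one convolution identity. The identity gives both the composition law for correspondences and functoriality for completely positive maps. We also deduce their $KK$-equivalence theorem for $K$-amenable groups directly.

## 1. The theorem

Let $G$ be a locally compact group with left Haar measure. Actions on algebras and modules are strongly continuous and are written $s\cdot\xi$. The closed linear span of a set $S$ is denoted by $[S]$. Nothing is assumed unital, and nothing is assumed separable before Section 4.

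A *crossed-product functor* $\mu$ [BGW] assigns to each $G$-$C^*$-algebra $A$ a $C^*$-norm on the convolution algebra $C_c(G,A)$ with
$$\|\cdot\|_r\le\|\cdot\|_\mu\le\|\cdot\|_u\quad(\le\|\cdot\|_1),$$
such that $f\mapsto\phi\circ f$ is contractive for every equivariant $*$-homomorphism $\phi$. Here $r$ and $u$ denote the reduced and universal norms. We write $A_\mu$ for the completion $A\rtimes_\mu G$.

An *$A$–$B$ correspondence* is an equivariant Hilbert $B$-module $E$ with an equivariant, possibly degenerate, $*$-homomorphism $\phi\colon A\to\mathcal L(E)$. Two correspondences are *equivalent* if their nondegenerate parts $[\phi(A)E]$ are isomorphic. The equivalence classes, composed by interior tensor product, form a category $\mathfrak{Corr}(G)$. For the trivial group we write $\mathfrak{Corr}$. A correspondence is an *equivalence bimodule* if $E$ is full and $\phi$ is an isomorphism onto $\mathcal K(E)$.

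Suppose that $X\times Y\to Z$, $(\xi,\eta)\mapsto\xi\eta$, is a bounded bilinear map of Banach spaces and that $G$ acts isometrically on $Y$. The associated *convolution* is
$$(x*y)(t)=\int x(s)\,\bigl(s\cdot y(s^{-1}t)\bigr)\,ds,\qquad x\in C_c(G,X),\ y\in C_c(G,Y).$$
For a correspondence $E$, convolution makes $C_c(G,E)$ a $C_c(G,A)$–$C_c(G,B)$ bimodule. It carries the classical inner product [Co, Ka]
$$\langle x,y\rangle(t)=\int s^{-1}\cdot\langle x(s),y(st)\rangle\,ds,$$
which is positive in $B_u$ and hence in $B_\mu$. The completion is a Hilbert $B_\mu$-module $E_\mu$. If $E$ lies inside a $G$-$C^*$-algebra and $\langle\xi,\eta\rangle=\xi^*\eta$, then $\langle x,y\rangle=x^**y$.

**Theorem 1** ([BEW, Theorem 4.9]). *For a crossed-product functor $\mu$, the following are equivalent.*

1. *For every $A$–$B$ correspondence $(E,\phi)$, left convolution extends to a $*$-homomorphism $\phi_\mu\colon A_\mu\to\mathcal L(E_\mu)$, and $(E,\phi)\mapsto(E_\mu,\phi_\mu)$ extends $\mu$ to a functor $\mathfrak{Corr}(G)\to\mathfrak{Corr}$.*
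2. *For every equivariant Hilbert module $E$, left convolution extends to an isomorphism $\mathcal K(E)_\mu\cong\mathcal K(E_\mu)$.*
3. *For every $A$–$B$ equivalence bimodule $E$, left convolution makes $E_\mu$ an $A_\mu$–$B_\mu$ equivalence bimodule; and $I_\mu\to A_\mu$ is injective for every invariant closed ideal $I\subseteq A$.*
4. *The map $B_\mu\to A_\mu$ is injective for every invariant hereditary subalgebra $B\subseteq A$.*
5. *The map $(pAp)_\mu\to A_\mu$ is injective for every invariant projection $p\in\mathcal M(A)$.*
6. *For every equivariant completely positive map $\psi\colon B\to C$, the map $f\mapsto\psi\circ f$ extends to a completely positive map $B_\mu\to C_\mu$.*

### The known proof

The only previous proof I know is the original one. Later papers quote the theorem from [BEW]; examples are [ABES], [KS] and, in 2026, [KSSS]. An analogue of (1)⇔(3) for coaction functors is proved in [KLQ].

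The original proof first establishes four lemmas about auxiliary properties of $\mu$ ([BEW, Lemmas 3.3 and 4.10–4.12]). They concern ideals, homomorphisms into multiplier algebras, and the "full" versions of (2), (4) and (5). Seven further implications then give the theorem. The implication (5)⇒(6) unitises the map, represents its target on a Hilbert space, constructs a covariant Stinespring dilation, identifies a corner in an algebra generated by the dilation, and removes the units again. Two ingredients are imported from [EKQR]: the composition law, and the description of the invertible morphisms of $\mathfrak{Corr}$.

### What is new

The theorem is unchanged. The proof is shortened in two ways.

* **One algebra replaces the four lemmas.** We adjoin $\phi(A)$ to the linking algebra of an arbitrary, possibly non-full, module. Applying (5) to this algebra gives both the left action in (1) and the isomorphism in (2). We need no prior treatment of ideals, fullness or homomorphisms into multiplier algebras.
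* **Condition (6) follows from the formula behind the composition law.** That formula does not use multiplicativity of the left action, so it holds for completely positive maps. It then gives (6) by Cauchy–Schwarz. We need no unitisation, no Hilbert space representation and no further auxiliary algebra.

Linking algebras come from [BGR] and [Co], and [BEW] uses them for equivalence bimodules and ideals. Tensor products along completely positive maps go back to Paschke [Pa]; see [La, Chapter 5]. The map implementing the composition law is the usual one [EKQR, Chapter 3]. The immediate implications (4)⇒(5) and (6)⇒(5) are as in [BEW]. No result of [BEW] is used.

## 2. Preparations

Nothing in this section involves $\mu$. We begin with two standard facts, with proofs for completeness.

**Fact A.** *Let $N\subseteq M$ be $C^*$-algebras, and let $X\subseteq M$ be a closed subspace with $XN\subseteq X$ and $X^*X\subseteq N$. Thus $X$ is a Hilbert $N$-module with $\langle x,y\rangle=x^*y$. Then left multiplication is an isomorphism $[XX^*]\cong\mathcal K(X)$.*

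*Proof.* It is a $*$-homomorphism taking $xy^*$ to the operator $z\mapsto x\langle y,z\rangle$, so its range is $\mathcal K(X)$. If $k\in[XX^*]$ and $kX=0$, then $kk^*\in k[XX^*]=0$. ∎

**Fact B.** *If the products $\xi\eta$ span a dense subspace of $Z$, then the convolutions $x*y$ span an $L^1$-dense subspace of $C_c(G,Z)$. Moreover, for each $G$-$C^*$-algebra $A$ there is a net $e_j\in C_c(G,A)$ with $\|e_j\|_1\le1$ such that $e_j*f*e_j^*\to f$ in $L^1$ for all $f\in C_c(G,A)$.*

*Proof.* Take nonnegative $u_i\in C_c(G)$ of integral one, with supports shrinking to the identity. Then $(u_i\xi)*y\to\xi\,y(\cdot)$ in $L^1$, uniformly for $\|\xi\|\le1$. These limits include all functions $t\mapsto k(t)\xi\eta$ with $k\in C_c(G)$, which span an $L^1$-dense subspace.

For the second claim take $e_{(i,\lambda)}=u_ia_\lambda$, where $(a_\lambda)$ is a contractive approximate unit of $A$. By the same limit this is a left approximate unit in $L^1$. Its adjoints therefore form a right approximate unit. ∎

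Since $\|x\|_{E_\mu}\le\|x\|_1$, approximation in $L^1$ implies approximation in all the completions we consider.

Now let $(E,\phi)$ be an $A$–$B$ correspondence, let $F$ be an equivariant Hilbert $C$-module, and let $\psi\colon B\to\mathcal L(F)$ be equivariant and **completely positive**. On the algebraic tensor product $E\odot F$ put
$$\langle\xi\otimes\eta,\xi'\otimes\eta'\rangle=\langle\eta,\psi(\langle\xi,\xi'\rangle)\eta'\rangle .$$
This form is positive because Gram matrices $(\langle\xi_i,\xi_j\rangle)$ are positive. Let $E\otimes_\psi F$ be the Hausdorff completion. For $T\in\mathcal L(E)$ the operator $T\otimes1$ is bounded, as one sees by writing $\|T\|^2-T^*T=S^*S$. With $\phi\otimes1$ and the diagonal action of $G$, the module $E\otimes_\psi F$ is therefore an $A$–$C$ correspondence. If $\psi$ is a $*$-homomorphism, it is the interior tensor product.

Write $x\circledast y$ for the convolution associated with $(\xi,\eta)\mapsto\xi\otimes\eta$. Keep the symbol $*$ for the one associated with $(b,\eta)\mapsto\psi(b)\eta$.

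**Lemma 2.** *For $f\in C_c(G,A)$, $x,x'\in C_c(G,E)$ and $y,y'\in C_c(G,F)$,*
$$f*(x\circledast y)=(f*x)\circledast y,\qquad
\langle x\circledast y,\;x'\circledast y'\rangle=\bigl\langle y,\;\langle x,x'\rangle*y'\bigr\rangle .$$

*Proof.* The first identity is associativity of convolution. The left side of the second, evaluated at $t$, is
$$\iiint s^{-1}\cdot\Bigl\langle r\cdot y(r^{-1}s),\ \psi\bigl(\langle x(r),x'(r')\rangle\bigr)\bigl(r'\cdot y'(r'^{-1}st)\bigr)\Bigr\rangle\,ds\,dr'\,dr .$$
The integrand is continuous and compactly supported. Substitute $s=rv$ and $r'=rw$. By equivariance we obtain
$$\iiint v^{-1}\cdot\Bigl\langle y(v),\ \psi\bigl(r^{-1}\cdot\langle x(r),x'(rw)\rangle\bigr)\bigl(w\cdot y'(w^{-1}vt)\bigr)\Bigr\rangle\,dr\,dw\,dv .$$
Integrating over $r$, then $w$, then $v$ gives the right side at $t$. ∎

## 3. Proof of Theorem 1

We prove (5)⇒(1)⇒(6)⇒(5), (5)⇒(2)⇒(4)⇒(5), and (2)⇔(3).

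**(5)⇒(1) and (2).** Let $(E,\phi)$ be an $A$–$B$ correspondence. Put
$$L=\begin{pmatrix}\mathcal K(E)+\phi(A)&E\\E^*&B\end{pmatrix}
=\mathcal K(E\oplus B)+(\phi(A)\oplus0)\ \subseteq\ \mathcal L(E\oplus B).$$
This is a $C^*$-algebra, being the sum of a closed ideal and a $C^*$-subalgebra. The conjugation action of $G$ is continuous on both summands, hence on $L$. The two coordinate projections are invariant multipliers of $L$. By (5), the crossed products of the two diagonal corners embed isometrically in $L_\mu$.

For $x\in C_c(G,E)$ we therefore have
$$\|x\|_{E_\mu}^2=\|x^**x\|_{B_\mu}=\|x^**x\|_{L_\mu}=\|x\|_{L_\mu}^2 .$$
So $E_\mu$ is the closure of $C_c(G,E)$ in $L_\mu$, with inner product $x^*y$. The equivariant homomorphism $a\mapsto\phi(a)\oplus0$ induces a $*$-homomorphism $A_\mu\to L_\mu$. Left multiplication by its range preserves $E_\mu$, and this defines $\phi_\mu\colon A_\mu\to\mathcal L(E_\mu)$.

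For (2), take $\phi=0$, so that the upper corner is $\mathcal K(E)$. Fact B, applied to $E\times E^*\to\mathcal K(E)$, gives $\mathcal K(E)_\mu=[E_\mu E_\mu^*]$ inside $L_\mu$. By Fact A, left multiplication maps this algebra isomorphically onto $\mathcal K(E_\mu)$.

It remains to check the functor axioms in (1). Let $(F,\psi)$ be a $B$–$C$ correspondence. By Lemma 2, the map $x\otimes y\mapsto x\circledast y$ preserves inner products and left actions. By Fact B its range is dense. Hence
$$E_\mu\otimes_{\psi_\mu}F_\mu\cong(E\otimes_\psi F)_\mu ,$$
so composition is preserved. Since $[\phi(A)E]\cong A\otimes_\phi E$, a special case is $[\phi_\mu(A_\mu)E_\mu]\cong[\phi(A)E]_\mu$. So equivalence of correspondences is respected. Finally, a homomorphism $\phi\colon A\to B$, viewed as the correspondence $(B,\phi)$, is sent to $(B_\mu,\phi\rtimes_\mu G)$. Thus identities are preserved and the functor extends $\mu$.

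**(1)⇒(6).** Let $\psi\colon B\to C\subseteq\mathcal L(C)$ be equivariant and completely positive, and put $\Psi(f)=\psi\circ f$. Apply Lemma 2 to the $B$–$C$ correspondence $B\otimes_\psi C$. Writing convolution in algebras as juxtaposition, we get
$$\langle g\circledast h,\;g'\circledast h'\rangle=h^*\,\Psi(g^*g')\,h'\tag{$\dagger$}$$
for $g,g'\in C_c(G,B)$ and $h,h'\in C_c(G,C)$.

Let $f\in C_c(G,B)$, and let $z=g\circledast h$ with $\|g\|_1,\|h\|_1\le1$. Then $\|\langle z,z\rangle\|_\mu\le\|\psi\|$ by $(\dagger)$, and $f*z=(fg)\circledast h$. By (1) and Cauchy–Schwarz,
$$\|h^*\,\Psi(g^*fg)\,h\|_\mu=\|\langle z,f*z\rangle\|_\mu\le\|\psi\|\,\|f\|_\mu .$$
Let $g^*$, and then $h^*$, run through the nets of Fact B. Since $\Psi$ is $L^1$-bounded, this gives $\|\Psi(f)\|_\mu\le\|\psi\|\,\|f\|_\mu$. So $\Psi$ extends to a bounded map $B_\mu\to C_\mu$.

By $(\dagger)$ we also have
$$\sum_{i,j}h_i^*\,\Psi(g_i^*g_j)\,h_j=\Bigl\langle\sum_i g_i\circledast h_i,\ \sum_j g_j\circledast h_j\Bigr\rangle\ge0 .$$
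By continuity the left side is positive for all finite families $g_i\in B_\mu$ and $h_i\in C_\mu$. This is the standard criterion for complete positivity [Ta, Corollary IV.3.4].

**(6)⇒(5).** Compression by $p$ is an equivariant completely positive left inverse of the inclusion $pAp\to A$. It induces a left inverse of $(pAp)_\mu\to A_\mu$.

**(2)⇒(4).** Regard the right ideal $E=[BA]$ as an equivariant Hilbert $A$-module. Fact A identifies $\mathcal K(E)$ equivariantly with $[BAB]=B$. The module $E_\mu$ is the closure of $C_c(G,E)$ in $A_\mu$. So for $f\in C_c(G,B)$, condition (2) gives
$$\|f\|_{B_\mu}=\sup\bigl\{\|f*x\|_{A_\mu}: x\in C_c(G,E),\ \|x\|_{A_\mu}\le1\bigr\}\le\|f\|_{A_\mu}.$$
Thus the contraction $B_\mu\to A_\mu$ is isometric.

**(4)⇒(5).** Corners are hereditary.

**(2)⇒(3).** Ideals are hereditary, so the assertion about ideals follows from (2)⇒(4). If $E$ is an $A$–$B$ equivalence bimodule, then $A_\mu\cong\mathcal K(E)_\mu\cong\mathcal K(E_\mu)$. The module $E_\mu$ is full by Fact B, applied to $E^*\times E\to B$.

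**(3)⇒(2).** An equivariant Hilbert $B$-module $E$ is a $\mathcal K(E)$–$I$ equivalence bimodule, where $I=[\langle E,E\rangle]$. Since $I_\mu\to B_\mu$ is isometric, the completion $E_\mu$ and its compact operators are the same over $I_\mu$ as over $B_\mu$. The first part of (3) now gives (2). ∎

**Remarks.**

(a) The step (1)⇒(6) uses only the estimate $\|f*z\|\le\|f\|_\mu\|z\|$, and (6)⇒(5) uses only boundedness. So the functor axioms in (1), and complete positivity of the extension in (6), follow automatically from the norm estimates.

(b) Every auxiliary algebra and module above is separable when the given ones are. The same proof therefore covers functors defined only on separable $G$-$C^*$-algebras, with countably generated modules.

## 4. Application to $K$-amenable groups

A second countable group $G$ is *$K$-amenable* if $1\in KK^G(\mathbb C,\mathbb C)$ is represented by a cycle $(H,\gamma,T)$ in which $\gamma$ is weakly contained in the regular representation $\lambda$. We deduce the $KK$-equivalence theorem of [BEW] directly from (1), without first constructing a general descent homomorphism. The idea is due to Cuntz [Cu] and Julg–Valette [JV].

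**Theorem 3** ([BEW, Theorem 6.6]). *Let $G$ be second countable and $K$-amenable, let $A$ be a separable $G$-$C^*$-algebra, and let $\mu$ satisfy the conditions of Theorem 1. Then the quotient maps $A_u\to A_\mu\to A_r$ are $KK$-equivalences.*

*Proof.* Let $\nu\in\{u,\mu,r\}$, and let $v_s\in\mathcal M(A_\nu)$ be the canonical unitaries. For any unitary representation $(H,\gamma)$ and $f\in C_c(G,A)$, put
$$\pi_\nu(f)=\int\gamma_s\otimes f(s)v_s\,ds\ \in\ \mathcal L(H\otimes A_\nu).$$
We claim that $\|\pi_\nu(f)\|\le\|f\|_\nu$. For $\nu=u$ this is the universal property. The functors $\mu$ and $r$ both satisfy (1), the latter because it preserves all inclusions and so satisfies (5). The claim for them is (1) applied to the correspondence $H\otimes A$. Indeed, $\xi\otimes g\mapsto\xi\otimes g(\cdot)$ identifies $H\otimes A_\nu$ with $(H\otimes A)_\nu$, and $\pi_\nu$ with left convolution.

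Now let $(H,\gamma,T)$ witness $K$-amenability. Choose a homotopy $(\mathcal H,\Gamma,S)$ over $C[0,1]$ from it to the trivial cycle $(\mathbb C,1,0)$. After compressing, we may assume that $\mathbb C$ acts unitally. The formula for $\pi_\nu$, with $\Gamma$ in place of $\gamma$, defines an action $\Pi$ of $A_\nu$ on $\mathcal H\otimes A_\nu$, since the norm estimate holds in every fibre. Each of the operators
$$[S\otimes1,\Pi(f)],\qquad((S^2-1)\otimes1)\Pi(f),\qquad((S-S^*)\otimes1)\Pi(f)$$
has the form $\int k(s)\otimes f(s)v_s\,ds$ with $k\colon G\to\mathcal K(\mathcal H)$ norm continuous. Approximate $k$ uniformly on the support of $f$ by finite sums $\sum_jc_j(s)k_j$, with $c_j\in C_c(G)$ and $k_j\in\mathcal K(\mathcal H)$. This shows that the operators lie in $\mathcal K(\mathcal H)\otimes A_\nu=\mathcal K(\mathcal H\otimes A_\nu)$. So $(\mathcal H\otimes A_\nu,\Pi,S\otimes1)$ is a homotopy, and
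$$(H\otimes A_\nu,\pi_\nu,T\otimes1)\ \text{ represents }\ 1\in KK(A_\nu,A_\nu).\tag{$\ddagger$}$$

Weak containment and Fell's absorption principle give
$$\|\pi_u(f)\|\le\Bigl\|\int\lambda_s\otimes f(s)v_s\,ds\Bigr\|=\|f\|_r .$$
Hence $(H\otimes A_u,\pi_u,T\otimes1)$ also defines a class $x\in KK(A_r,A_u)$. Pulling it back along $A_\nu\to A_r$ and pushing it forward along $A_u\to A_\nu$ gives the cycle in $(\ddagger)$.

Let $a$ and $b$ be the classes of $A_u\to A_\mu$ and $A_\mu\to A_r$, and write Kasparov products from left to right. For $\nu=u,\mu,r$, statement $(\ddagger)$ reads
$$abx=1,\qquad bxa=1,\qquad xab=1 .$$
Thus $a^{-1}=bx$ and $b^{-1}=xa$. ∎
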